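\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\let\phi\varphi
\numberwithin{equation}{section}

\newcommand{\UH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title{Sharp cone estimates for quasislits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Loewner curves whose driving functions have Lip-$\frac12$ seminorm at most $\sigma<4$ are quasislits, and they all lie in one cone. We find the smallest such cone for $\sigma\le\sqrt2$. It is bounded by the rays driven by $\pm\sigma\sqrt t$, and this is false for every $\sigma>\sqrt2$. For all $\sigma<4$ we show that the angle between the smallest cone and the real line is between $1-\sigma^2/16$ and $\frac\pi2(1-\sigma^2/16)$. The previous lower bound, due to Schoug, Shekhar and Viklund, is exponentially small in $1/(4-\sigma)$. We also prove that the optimal H\"older exponent in the capacity parametrization is comparable to $1-\sigma^2/16$ for all $\sigma<4$, and equal to it when $\sigma$ is close to $4$. In that range this confirms a conjecture of Rohde and Viklund.
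\end{abstract}

\section{Introduction}
A quasislit is a quasiarc in the upper half-plane $\UH$ which leaves the real line non-tangentially. The Loewner equation encodes such an arc by a real function of class Lip-$\frac12$, and a bound below $4$ on the seminorm of this function controls the geometry of the arc. This paper is about the best possible form of that control. We ask how small an angle the arc can make with the real line, as seen from its base point, and how irregular its capacity parametrization can be.

\subsection{Loewner curves with Lip-$\frac12$ driving functions}
For $\sigma>0$, let $\Lambda_\sigma$ be the set of functions $\lambda:[0,\infty)\to\mathbb R$ with $\lambda_0=0$ and
\[
|\lambda_t-\lambda_s|\le\sigma|t-s|^{1/2},\qquad s,t\ge0.
\]
Functions given on a bounded interval are continued by a constant. The Loewner equation driven by $\lambda$ is
\begin{equation}\label{eq:LDE}
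\partial_tg_t(z)=\frac{2}{g_t(z)-\lambda_t},\qquad g_0(z)=z\in\UH,
\end{equation}
and we put $f_t=g_t^{-1}$. We rely on the following theorem of Marshall and Rohde \cite{MR05} and Lind \cite{Li05}. If $\lambda\in\Lambda_\sigma$ with $\sigma<4$, then
\[
\gamma(t)=\gamma^\lambda(t)=\lim_{y\downarrow0}f_t(\lambda_t+iy)
\]
defines a simple curve with $\gamma(0)=0$ and $\gamma(0,\infty)\subset\UH$, each arc $\gamma[0,t]$ is a quasislit, and $f_t$ maps $\UH$ conformally onto $\UH\setminus\gamma[0,t]$. The constant $4$ cannot be increased. From now on $0<\sigma<4$, and $\Gamma_\sigma=\{\gamma^\lambda:\lambda\in\Lambda_\sigma\}$.

\subsection{Results}
Define the cone constant $\CC_\sigma$ and the corresponding angle $\omega_\sigma$ by
\[
\CC_\sigma=\sup_{\gamma\in\Gamma_\sigma}\frac{|\re\gamma(t)|}{\im\gamma(t)}=\cot\omega_\sigma,\qquad
\omega_\sigma=\inf_{\gamma\in\Gamma_\sigma}\arg\gamma(t).
\]
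By scaling, they do not depend on $t>0$. Rohde, Tran and Zinsmeister \cite{RTZ18} obtained $\CC_\sigma\le\sigma/\sqrt{4-\sigma^2}$ for $\sigma<2$. The best earlier estimates that we know of are those of Schoug, Shekhar and Viklund \cite[Theorem 1.1]{SSV21}:
\begin{equation}\label{eq:SSV}
\CC_\sigma\le\frac{\sigma}{\sqrt{(8/\pi)^2-\sigma^2}}\quad(\sigma<8/\pi),\qquad \CC_\sigma\le L_\sigma\quad(\sigma<4),
\end{equation}
where $L_\sigma$ is defined through a transcendental equation and grows faster than $e^{\sigma/(4-\sigma)}$ as $\sigma\to4$. Their lower bound comes from $\lambda_t=\sigma\sqrt t$, which generates the ray of argument $\kappa\pi$, where
\begin{equation}\label{eq:kappa}
\kappa=\frac12\Big(1-\frac{\sigma}{\sqrt{16+\sigma^2}}\Big);
\end{equation}
see \cite[Example 4.12]{Law05}. The resulting inequality $\CC_\sigma\ge\cot\kappa\pi$ matches \eqref{eq:SSV} to first order as $\sigma\to0$, but its right-hand side stays bounded as $\sigma\to4$.

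To state our result, put
\[
\delta=1-\frac{\sigma^2}{16},\qquad \chi=\arccos\frac\sigma4,\qquad K=\cot\chi=\frac{\sigma}{\sqrt{16-\sigma^2}},
\]
and
\begin{equation}\label{eq:Psi}
\Psi_\sigma(\phi)=\phi+K\artanh(K\tan\phi),\qquad
\Theta_\sigma=\frac\pi4+\frac K2\arsinh\frac1K.
\end{equation}
The function $\Psi_\sigma$ is an increasing bijection from $[0,\chi)$ to $[0,\infty)$. The number $\Theta_\sigma$ increases with $\sigma$, and tends to $\frac\pi4+\frac12<\frac\pi2$ as $\sigma\to4$.

\begin{thm}\label{main}
The cone constant has the following properties.
\begin{enumerate}[(i)]
\item If $0<\sigma\le\sqrt2$, then
\[
\CC_\sigma=\tan\Big(\frac\pi2\frac{\sigma}{\sqrt{16+\sigma^2}}\Big).
\]
If $\sqrt2<\sigma<4$, then $\CC_\sigma$ is strictly larger than this value.
\item If $\sqrt2\le\sigma<\sqrt8$, then
\[
\CC_\sigma\le\frac{\sigma}{\sqrt{8-\sigma^2}}.
\]
\item If $2\le\sigma<4$, then
\[
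\Psi_\sigma^{-1}(\Theta_\sigma)\le\omega_\sigma\le\Psi_\sigma^{-1}(\pi/2).
\]
The second inequality holds for all $0<\sigma<4$.
\end{enumerate}
\end{thm}

The three parts are proved in Sections~\ref{sec:small}, \ref{sec:middle} and \ref{sec:large}. The upper bounds on $\CC_\sigma$ fit together: $(i)$ and $(ii)$ agree at $\sigma=\sqrt2$, while $(ii)$ and $(iii)$ agree at $\sigma=2$. Part $(ii)$ replaces $8/\pi\approx2.55$ in \eqref{eq:SSV} by $\sqrt8\approx2.83$. Part $(iii)$ replaces the exponential growth of $L_\sigma$ by the true rate.

\begin{cor}\label{cor}
For every $0<\sigma<4$,
\[
1-\frac{\sigma^2}{16}\le\omega_\sigma\le\frac\pi2\Big(1-\frac{\sigma^2}{16}\Big).
\]
Moreover,
\[
\frac4\pi\le\liminf_{\sigma\to4}\,(4-\sigma)\CC_\sigma\le\limsup_{\sigma\to4}\,(4-\sigma)\CC_\sigma\le\frac{8}{\pi+2}.
\]
\end{cor}

We turn to regularity. Let $\alpha_\sigma$ be the supremum of those $\alpha$ for which every $\gamma\in\Gamma_\sigma$ is H\"older continuous with exponent $\alpha$ on $[\epsilon,1]$, for every $\epsilon\in(0,1)$. A spiral example shows that $\alpha_\sigma\le1-\sigma^2/16$, and Rohde and Viklund conjectured that equality holds; see \cite[Section 1.2]{SSV21}. The lower bounds in \cite{SSV21} come from inserting \eqref{eq:SSV} into the inequality $\alpha_\sigma\ge\sin^2\omega_\sigma$. Theorem~\ref{main} improves them, but Corollary~\ref{cor} shows that near $\sigma=4$ this inequality cannot give more than the order $\delta^2$. An integrated estimate gives the right order $\delta$.

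\begin{thm}\label{holder}
Let
\[
\eta_\sigma=\max\Big\{\sin^2\omega_\sigma,\ \min\big(\delta,\sqrt\delta/30\big)\Big\}.
\]
Every $\gamma\in\Gamma_\sigma$ is H\"older continuous with exponent $\eta_\sigma$ on $[\epsilon,1]$, with a constant depending only on $\sigma$ and $\epsilon$. Consequently, $\alpha_\sigma\ge\frac1{10}(1-\sigma^2/16)$ for all $\sigma<4$, and
\[
\alpha_\sigma=1-\frac{\sigma^2}{16}\qquad\text{for }3.998\le\sigma<4.
\]
\end{thm}

The proof is in Section~\ref{sec:reg}, where we also record a bound on winding rates. We do not determine $\CC_\sigma$ exactly for $\sigma>\sqrt2$, or $\alpha_\sigma$ for $\sigma<3.998$.

Several of our tools come from earlier work. We follow \cite{RTZ18,SSV21} in studying the reverse flow and in restarting it at a last exit time. The explicit solutions for square-root driving functions are due to Kager, Nienhuis and Kadanoff \cite{KNK04}, and the logarithmic time change that makes them autonomous is used by Lind, Marshall and Rohde \cite{LMR10}. Regarding the driving function as a control is classical; see \cite{RS14,Zh19} for value ranges in the half-plane with unconstrained or bounded drivers. What we add is a way to turn the explicit solutions into barriers for all of $\Lambda_\sigma$, a comparison between different values of $\sigma$, and the integrated estimate of Proposition~\ref{integrated}.

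\section{Preliminaries}
Let $\lambda\in\Lambda_\sigma$, and let $\gamma^{(t)}\in\Gamma_\sigma$ be the curve driven by $s\mapsto\lambda_{t+s}-\lambda_t$. The flow property of \eqref{eq:LDE} gives
\begin{equation}\label{eq:concat}
\gamma(t+s)=f_t\big(\lambda_t+\gamma^{(t)}(s)\big).
\end{equation}
The zero function generates $2i\sqrt s$. Hence, as observed in \cite[Section 3]{SSV21},
\begin{equation}\label{eq:stop}
f_t(\lambda_t+iy)=\gamma^{\lambda_{\cdot\wedge t}}(t+y^2/4),\qquad y>0.
\end{equation}

By a \emph{reverse flow} we mean the solution $Z_s=X_s+iY_s$ of
\begin{equation}\label{eq:rev}
Z_s=iy+\beta_s-\int_0^s\frac{2\,dr}{Z_r},\qquad s\ge0,
\end{equation}
where $y>0$ and $\beta\in\Lambda_\sigma$. With $\theta_s=\arg Z_s$, we have
\begin{equation}\label{eq:XY}
d(X-\beta)=-\frac{2X}{|Z|^2}\,ds,\qquad d\log Y=\frac{2\,ds}{|Z|^2},\qquad d(Y^2)=4\sin^2\theta\,ds.
\end{equation}
If $\beta_s=\lambda_t-\lambda_{t-s}$ for $s\le t$, then $Z_s=g_{t-s}(f_t(\lambda_t+iy))-\lambda_{t-s}$, so that $Z_t=f_t(\lambda_t+iy)$. Differentiating with respect to the initial point gives
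\begin{equation}\label{eq:der}
\log f_t'(\lambda_t+iy)=\int_0^t\frac{2\,ds}{Z_s^2}=\int_0^te^{-2i\theta_s}\,d\log Y_s.
\end{equation}

\begin{lem}\label{equiv}
The infimum of $\theta_s$ over all reverse flows and all $s\ge0$ is $\omega_\sigma$. Every reverse flow satisfies $\omega_\sigma\le\theta_s\le\pi-\omega_\sigma$ and
\begin{equation}\label{eq:Y}
y^2+4s\sin^2\omega_\sigma\le Y_s^2\le y^2+4s.
\end{equation}
\end{lem}
\begin{proof}
On $[0,t]$, every $\beta\in\Lambda_\sigma$ has the form $\lambda_t-\lambda_{t-s}$ with $\lambda\in\Lambda_\sigma$. So by \eqref{eq:stop} every value of a reverse flow lies on a curve in $\Gamma_\sigma$. Conversely, each point $\gamma(t)$ is a limit of such values. The other claims follow from the symmetry $(X,\beta)\mapsto(-X,-\beta)$ and from \eqref{eq:XY}.
\end{proof}

\subsection{Excursions and logarithmic time}\label{sec:exc}
Given a reverse flow and $s>0$, set $\tau=\frac12\log s$ and
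\[
\zeta=\frac{Z_s}{\sqrt s}=\xi+iv,\qquad c=\sigma-\frac{\beta_s}{\sqrt s}\ge0,\qquad u=\zeta+c=x+iv.
\]
Since $u=\sigma+(Z_s-\beta_s)/\sqrt s$, the function $u$ is continuously differentiable, however rough $\beta$ may be. A dot will denote $d/d\tau$. By \eqref{eq:rev},
\begin{equation}\label{eq:u}
\dot u=\sigma-u-\frac4\zeta=-\frac{Q(u)}{u}-\frac{4c}{u\zeta},
\end{equation}
where
\[
Q(u)=u^2-\sigma u+4=(u-p)(u-\bar p),\qquad p=2e^{i\chi}=\frac\sigma2+iq,\quad q=2\sqrt\delta.
\]

An \emph{excursion} is a reverse flow, restricted to an interval $[0,T]$ on which $X\ge0$. We do not require $X_T=0$. If a reverse flow has $X_{s_0}=0$ and $X$ does not change sign on $[s_0,s_1]$, then a time shift and possibly a reflection turn this piece into an excursion. Along an excursion $X_s\le\beta_s$ by \eqref{eq:XY}, and therefore
\begin{equation}\label{eq:strip}
0\le\xi\le x\le\sigma,\qquad \arg u\le\arg\zeta=\theta_s\le\frac\pi2.
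\end{equation}
Note also that $v\to\infty$ as $s\downarrow0$.

\section{The exact cone in the range $0<\sigma\le\sqrt2$}\label{sec:small}
In this section we prove part $(i)$ of Theorem~\ref{main}. We follow a point under the forward flow driven by $\lambda$, and measure its position by the argument of the conformal map that belongs to $\sigma\sqrt t$.

Let $a<0<b$ be the roots of $w^2-\sigma w-4$. The number $\kappa\in(0,\frac12)$ in \eqref{eq:kappa} equals $-a/(b-a)$, so that
\begin{equation}\label{eq:ab}
ab=-4,\qquad(1-\kappa)a+\kappa b=0,\qquad(1-\kappa)b+\kappa a=\sigma.
\end{equation}
For $w\in\UH$, put $\Pi_t(w)=(w-a\sqrt t)(w-b\sqrt t)$ and
\[
G_t(w)=(1-\kappa)\log(w-a\sqrt t)+\kappa\log(w-b\sqrt t).
\]
Given $\lambda\in\Lambda_\sigma$ and $z\in\UH\setminus\gamma[0,T]$, write $w_t=g_t(z)$ for $t\le T$. Let $A_t,B_t,E_t\in(0,\pi)$ be the arguments of $w_t-a\sqrt t$, $w_t-b\sqrt t$ and $w_t-\lambda_t$, and let
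\[
h_t=\im G_t(w_t)=(1-\kappa)A_t+\kappa B_t.
\]
Then $h$ is continuous on $[0,T]$ and $h_0=\arg z$.

\begin{lem}\label{three}
For $0<t\le T$,
\[
\frac{dh_t}{dt}=\rho_t\sin(A_t+B_t+E_t),\qquad\text{where}\quad
\rho_t=\frac{2(\sigma\sqrt t-\lambda_t)}{|\Pi_t(w_t)|\,|w_t-\lambda_t|}.
\]
The function $\rho$ is nonnegative and bounded on $[0,T]$.
\end{lem}
\begin{proof}
By \eqref{eq:ab}, we have $G_t'(w)=(w-\sigma\sqrt t)/\Pi_t(w)$ and $\partial_tG_t(w)=-2/\Pi_t(w)$. Thus \eqref{eq:LDE} gives
\[
\frac{d}{dt}G_t(w_t)=-\frac{2(\sigma\sqrt t-\lambda_t)}{\Pi_t(w_t)(w_t-\lambda_t)},
\]
and we take imaginary parts. Boundedness follows from $\im w_t\ge\im w_T>0$.
\end{proof}

\begin{prop}\label{ray}
If $\sigma\le\sqrt2$ and $\gamma\in\Gamma_\sigma$, then $\arg\gamma(T)\ge\kappa\pi$ for all $T>0$.
\end{prop}
\begin{proof}
The assumption $\sigma\le\sqrt2$ gives both $\kappa\ge\frac13$ and $a\le-\sqrt2\le-\sigma$. In particular $\lambda_t\ge a\sqrt t$, so $E_t\ge A_t$. Since $1\le(1-\kappa)/\kappa\le2$, the sum $\Sigma_t=A_t+B_t+E_t$ satisfies
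\[
\frac{h_t}{\kappa}\le2A_t+B_t\le\Sigma_t\le A_t+B_t+\pi\le\frac{h_t}\kappa+\pi.
\]
Whenever $h_t\ge\kappa\pi$ we therefore have $\Sigma_t\ge\pi$, and so
\[
\frac{dh_t}{dt}\le\rho_t\max(\Sigma_t-2\pi,0)\le\frac{\rho_t}{\kappa}(h_t-\kappa\pi).
\]
By Gr\"onwall's inequality, $h$ cannot pass from the value $\kappa\pi$ to a larger one. Hence
\begin{equation}\label{eq:impl}
h_T>\kappa\pi\quad\Longrightarrow\quad\arg z>\kappa\pi.
\end{equation}

Suppose first that $|\lambda_T|<\sigma\sqrt T$, so that $a\sqrt T<\lambda_T<\sigma\sqrt T<b\sqrt T$. At $y=0$, the function $y\mapsto\im G_T(\lambda_T+iy)$ has the value $\kappa\pi$ and the derivative $(\lambda_T-\sigma\sqrt T)/\Pi_T(\lambda_T)>0$. Thus \eqref{eq:impl} applies to $z=f_T(\lambda_T+iy)$ for small $y$, and $\arg\gamma(T)\ge\kappa\pi$.

In general, the case just treated applies to $\lambda_{\cdot\wedge T}$ at time $T+y^2/4$. By \eqref{eq:stop} this gives $\arg f_T(\lambda_T+iy)\ge\kappa\pi$, and we let $y\downarrow0$.
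\end{proof}

\begin{prop}\label{notray}
If $\sqrt2<\sigma<4$, then $\omega_\sigma<\kappa\pi$.
\end{prop}
\begin{proof}
Now $\kappa<\frac13$. Let $z^*$ be the point at time $1$ on the ray driven by $\sigma\sqrt t$, and let $w_t^*$, $t<1$, be its trajectory. By Lemma~\ref{three}, $\im G_t(w_t^*)=\arg z^*=\kappa\pi$.

For $0<r<1$, let $\lambda_t=\sigma\min(t/\sqrt r,\sqrt t)$. This function is increasing and concave and vanishes at $0$. So $0\le\lambda_{t+s}-\lambda_t\le\lambda_s\le\sigma\sqrt s$, and $\lambda\in\Lambda_\sigma$. Take $z=\gamma^\lambda(1)$. The two driving functions agree on $[r,1]$, so $w_r=w_r^*$ by \eqref{eq:concat}, and $h_r=\kappa\pi$.

For $t\le r$ we have $|w_t-w_r^*|\le2r/\im w_r^*$, and $w_r^*\to z^*$ as $r\to0$. Hence $A_t+B_t+E_t\to3\kappa\pi\in(0,\pi)$, uniformly in $t\in[0,r]$. For small $r$, Lemma~\ref{three} then shows that $h$ is strictly increasing on $[0,r]$. Thus $\arg z=h_0<\kappa\pi$.
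\end{proof}

Since the ray of argument $\kappa\pi$ belongs to $\Gamma_\sigma$, the two propositions give part $(i)$ of Theorem~\ref{main}.

\section{A bound in the range $\sqrt2\le\sigma<\sqrt8$}\label{sec:middle}
A horizontal compression of a reverse flow is again a reverse flow, after a change of time. This lets us carry a cone estimate over to larger $\sigma$.

\begin{prop}\label{mono}
The function $\sigma\mapsto\sigma^{-1}\cos\omega_\sigma$ is non-increasing on $(0,4)$.
\end{prop}
\begin{proof}
Let $0<\sigma'<\sigma<4$ and $C=\CC_\sigma$, which is positive, and finite by \eqref{eq:SSV}. Choose $k\in(0,1)$ with
\[
\sigma'=k\sigma\sqrt{\frac{1+C^2}{1+k^2C^2}}.
\]
Given a reverse flow driven by $\beta\in\Lambda_\sigma$, define
\[
\tilde s(s)=\int_0^s\frac{k^2X_r^2+Y_r^2}{X_r^2+Y_r^2}\,dr,\qquad
\tilde Z_{\tilde s(s)}=kX_s+iY_s,\qquad\tilde\beta_{\tilde s(s)}=k\beta_s.
\]
Then $d\tilde s/|\tilde Z|^2=ds/|Z|^2$, so by \eqref{eq:XY} the function $\tilde Z$ solves \eqref{eq:rev} with driver $\tilde\beta$. Lemma~\ref{equiv} gives $|X|\le CY$, and hence $d\tilde s/ds\ge(1+k^2C^2)/(1+C^2)$. It follows that $\tilde\beta\in\Lambda_{\sigma'}$. Using Lemma~\ref{equiv} again, we get $\CC_{\sigma'}\ge kC$, that is,
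\[
\cos\omega_{\sigma'}\ge\frac{kC}{\sqrt{1+k^2C^2}}=\frac{\sigma'}{\sigma}\cos\omega_\sigma.\qedhere
\]
\end{proof}

By part $(i)$, $\omega_{\sqrt2}=\pi/3$. Therefore $\cos\omega_\sigma\le\sigma/\sqrt8$ for $\sigma\ge\sqrt2$, which is part $(ii)$ of Theorem~\ref{main}.

\begin{rmk}
Comparing with $\sigma'\to0$ instead of $\sigma'=\sqrt2$ gives $\cos\omega_\sigma\le\pi\sigma/8$. This is exactly the first bound in \eqref{eq:SSV}.
\end{rmk}

\section{Bounds in the range $2\le\sigma<4$}\label{sec:large}
Here we prove part $(iii)$ of Theorem~\ref{main} and Corollary~\ref{cor}. We use the notation of Section~\ref{sec:exc}, and write $\Psi=\Psi_\sigma$ and $\Theta=\Theta_\sigma$. Every time at which $X_s>0$ lies in a shifted excursion. So, by Lemma~\ref{equiv}, part $(iii)$ follows from the next two statements.

\begin{prop}\label{lower}
If $2\le\sigma<4$, then $\theta_s\ge\Psi^{-1}(\Theta)$ along every excursion.
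\end{prop}

\begin{prop}\label{upper}
If $0<\sigma<4$, then the reverse flow with $\beta_s=\sigma\sqrt s$ and $y=1$ satisfies $\theta_s=\Psi^{-1}(\pi/2)$ for some $s$.
\end{prop}

Both proofs use a first integral of \eqref{eq:u} for $c=0$. Let
\begin{align*}
\Omega&=\{u\in\UH:\arg u<\chi\ \text{ or }\ \re u>\sigma/2\},\\
D&=\{u\in\UH:\sigma|u|^2\le8\re u\}.
\end{align*}
The boundary of $\Omega$ in $\UH$ consists of the segment $(0,p]$ and the vertical ray above $p$. The set $D$ is a half-disc, whose boundary circle $\re(1/u)=\sigma/8$ passes through $0$ and $p$. A point of argument $\phi<\pi/2$ lies in $D$ if and only if its real part is at most $8\cos^2\phi/\sigma$. Since $8\cos^2\chi/\sigma=\sigma/2$, it follows that
\begin{equation}\label{eq:geom}
\arg u<\chi\ \text{ on }\Omega\cap D,\qquad\re u>\sigma/2\ \text{ on }\Omega\setminus D.
\end{equation}

On $\Omega$ the polynomial $Q(u)=(u-\sigma/2)^2+q^2$ omits $(-\infty,0]$, and $\arg(u-p)$ and $\arg(u-\bar p)$ have bounded continuous branches. With the principal branch of $\log Q$, define
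\begin{align*}
\Phi(u)&=\frac12\log Q(u)+\frac{iK}2\log\frac{u-\bar p}{u-p},\\
H(u)&=\im\Phi(u)=\frac12\arg Q(u)+\frac K2\log\Big|\frac{u-\bar p}{u-p}\Big|.
\end{align*}
Since $Kq=\sigma/2$, we have $\Phi'(u)=u/Q(u)$. The following limits, taken within $\Omega$, can be read off from the formula for $H$.
\begin{enumerate}[(a)]
\item $H\to\infty$ at $p$.
\item At each point of the vertical ray above $p$, $H$ has a limit larger than $\pi/2$.
\item $H\to\pi/2$ as $\im u\to\infty$ with $\re u$ bounded.
\end{enumerate}
We also note that $1+K^2=1/\delta$, so that
\begin{equation}\label{eq:Psider}
\Psi'(\phi)=\frac{1}{\delta(1-K^2\tan^2\phi)}.
\end{equation}

\begin{lem}\label{radial}
If $0<\arg u<\chi$, then $H(u)\le\Psi(\arg u)$, with equality when $u\in\partial D$.
\end{lem}
\begin{proof}
We have $d\Phi=(u^2/Q)\,d\log u$ and
\[
\frac{Q(u)}{u^2}=\delta+4\Big(\frac1u-\frac\sigma8\Big)^2.
\]
As $\im(1/u)<0$, the radial derivative $\partial H/\partial\log|u|=\im(u^2/Q)$ is positive in the interior of $D$ and negative outside $D$. So on each ray $H$ is largest on $\partial D$. At the point of $\partial D$ with argument $\phi$ we have $1/u=\frac\sigma8(1-i\tan\phi)$, and $Q/u^2=\delta(1-K^2\tan^2\phi)$ is real. Thus $dH=\Psi'(\phi)\,d\phi$ along the arc $\Omega\cap\partial D$. Both $H$ and $\Psi$ tend to $0$ along this arc as $\phi\to0$.
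\end{proof}

\begin{lem}\label{argQ}
If $u\in\UH$, $\sigma/2<\re u\le\sigma$ and $H(u)<\Theta$, then $0<\arg Q(u)<\pi/2$.
\end{lem}
\begin{proof}
Write $u=\sigma/2+d+iv$ with $0<d\le\sigma/2$. Then $\im Q=2dv>0$ and $\re Q=d^2+q^2-v^2$. We must show that $H\ge\Theta$ when $v^2\ge d^2+q^2$.

On the hyperbola $v^2=d^2+q^2$ we have $\arg Q=\pi/2$ and $q<v\le2$, and also $|u-\bar p|^2=2v(v+q)$ and $|u-p|^2=2v(v-q)$. Hence
\[
H=\frac\pi4+\frac K2\artanh\frac qv\ge\frac\pi4+\frac K2\artanh(\sin\chi)=\Theta.
\]
This includes the point $\sigma+2i$. On the line $\re u=\sigma$ we have $\re(Q/u)=4\re(1/u)>0$, so $\partial_vH=\re(u/Q)>0$. Thus $H(\sigma+iv)\ge\Theta$ for $v\ge2$.

Finally, where $v^2\ge d^2+q^2$ we have $0<\arg u<\pi/2\le\arg Q<\pi$, and so $\partial_dH=\im(u/Q)<0$. Moving $u$ to the right therefore decreases $H$, until $u$ reaches either the hyperbola or the half-line $\{\sigma+iv:v\ge2\}$. This proves the lemma.
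\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
By \eqref{eq:geom} we may define
\[
M(u)=\begin{cases}\Psi(\arg u),&u\in\Omega\cap D,\\ H(u),&u\in\Omega\setminus D.\end{cases}
\]
By Lemma~\ref{radial}, the smooth function $\Psi(\arg u)-H(u)$ is nonnegative near $\Omega\cap\partial D$ and vanishes on this arc. Its gradient vanishes there too, so $M\in C^1(\Omega)$. The same lemma gives $M\ge H$ on $\Omega$, and $M(u)\le\Psi(\arg u)$ if $\arg u<\chi$. Hence the open set
\[
\mathcal B=\{u\in\Omega:M(u)<\Theta\}
\]
contains the sector $0<\arg u<\Psi^{-1}(\Theta)$. By \eqref{eq:strip}, it is enough to show that $u$ never enters $\mathcal B$ during an excursion. We first prove that
\begin{equation}\label{eq:Mmono}
\frac{d}{d\tau}M(u)\ge0\qquad\text{whenever }u\in\mathcal B.
\end{equation}

Let $u\in\mathcal B\setminus D$. By \eqref{eq:u},
\[
\frac d{d\tau}H(u)=\im\Big(-1-\frac{4c}{Q(u)\zeta}\Big)=\frac{4c\sin(\arg Q(u)+\arg\zeta)}{|Q(u)\zeta|}.
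\]
Both arguments lie in $(0,\pi/2]$, by \eqref{eq:strip}, \eqref{eq:geom} and Lemma~\ref{argQ}. So the derivative is nonnegative.

Let $u\in\mathcal B\cap D$. Then $\arg u<\pi/4$. Indeed, if $K\ge1$ then $\chi\le\pi/4$. If $K<1$, we use that $\sigma\ge2$ means $K^2\ge1/3$, which gives
\[
\Psi(\pi/4)=\frac\pi4+\frac K2\arsinh\frac{2K}{1-K^2}\ge\Theta>\Psi(\arg u).
\]
Next, \eqref{eq:u} gives
\[
\frac d{d\tau}\arg u=\im\Big(\frac\sigma u-\frac4{u\zeta}\Big)=\frac{v}{|u\zeta|^2}\Big[4(x+\xi)-\sigma(\xi^2+v^2)\Big].
\]
The bracket is concave in $\xi$, and $\xi\in[0,x]$. At $\xi=x$ it is nonnegative because $u\in D$. At $\xi=0$ it is nonnegative because $v\le x$, so that $2\sigma v^2\le\sigma|u|^2\le8x$. This proves \eqref{eq:Mmono}.

Recall that $\Theta<\pi/2$. By (c), $u_s\notin\mathcal B$ for small $s$. Suppose that $u_{s_1}\in\mathcal B$, and let $s_0>0$ be the last time before $s_1$ at which $u\notin\mathcal B$. The point $u_{s_0}\in\UH\cap\partial\mathcal B$ does not lie on $\partial\Omega$, by (a), (b) and the fact that $M\to\infty$ at the segment $(0,p)$. Hence $M(u_{s_0})=\Theta$. Now \eqref{eq:Mmono} gives $M(u_{s_1})\ge\Theta$, a contradiction.
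\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Here $c=0$ and $u=\zeta$. By \eqref{eq:rev}, $u=\sigma+i/\sqrt s+O(\sqrt s)$ as $s\downarrow0$, so $u$ starts in the open set $\Omega\setminus D$. As long as it stays there, \eqref{eq:u} gives $\frac d{d\tau}\Phi(u)=-1$. In particular $H(u)$ is constant, and equal to $\pi/2$ by (c).

If $u$ stayed in $\Omega\setminus D$ forever, then $\frac12\log|Q(u)|=\re\Phi(u)+O(1)$ would tend to $-\infty$. Then $u\to p$, which contradicts (a). So $u$ reaches the boundary of $\Omega\setminus D$ in $\UH$ at a finite time $s$. By (a) and (b), it does so on the arc $\Omega\cap\partial D$. There Lemma~\ref{radial} gives $\Psi(\theta_s)=H(u)=\pi/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{eq:Psider} we have $\Psi(\phi)\ge\phi/\delta$, and so $\omega_\sigma\le\pi\delta/2$.

For the lower bound, note that $\omega_\sigma\ge\pi/3>\delta$ if $\sigma\le\sqrt2$. If $\sqrt2\le\sigma\le2$, put $\phi=\arccos(\sigma/\sqrt8)\ge\pi/4$. Then $\omega_\sigma\ge\phi$, and $\phi-\delta=\phi-1+\frac12\cos^2\phi$ is increasing in $\phi$ and positive at $\pi/4$. If $\sigma\ge2$, then $\delta\le3/4$. Considering $\delta\le2/3$ and $\delta\ge2/3$ separately, we find
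\[
K\tan\delta=\sqrt{\delta(1-\delta)}\,\frac{\tan\delta}\delta\le\max\Big\{\frac12\cdot\frac{\tan(2/3)}{2/3},\ \frac{\sqrt2}3\cdot\frac{\tan(3/4)}{3/4}\Big\}<\frac35.
\]
In particular $\delta<\chi$. By \eqref{eq:Psider} and the convexity of the tangent,
\[
\Psi(\delta)\le\int_0^1\frac{dt}{1-(3t/5)^2}=\frac53\log2<1.16<\frac\pi4+\frac{\log(2+\sqrt3)}{2\sqrt3}=\Theta_2\le\Theta.
\]
Thus $\omega_\sigma\ge\delta$ by part $(iii)$.

As $\sigma\to4$, the bound $\omega_\sigma\le\pi\delta/2$ gives $K\tan\omega_\sigma\to0$, so $\Psi(\omega_\sigma)\sim\omega_\sigma/\delta$. Since $4-\sigma\sim2\delta$, we get $(4-\sigma)\CC_\sigma\sim2/\Psi(\omega_\sigma)$. It remains to use $\Theta\le\Psi(\omega_\sigma)\le\pi/2$ and $\Theta\to(\pi+2)/4$.
\end{proof}

\section{Regularity and winding rates}\label{sec:reg}
\subsection{H\"older exponents}
The real part of \eqref{eq:der} reads
\begin{equation}\label{eq:mod}
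|f_t'(\lambda_t+iy)|=\frac{Y_t}{y}\exp\Big(-2\int_0^t\sin^2\theta_s\,d\log Y_s\Big).
\end{equation}
The integrand can be as small as a multiple of $\delta^2$, but its average cannot. We show that the surplus at the start of an excursion outweighs any later deficit.

\begin{prop}\label{integrated}
Let $0<\eta\le\min(\delta,\sqrt\delta/30)$. For every reverse flow and every $T>0$,
\[
\int_0^T(\sin^2\theta_s-\eta)\,d\log Y_s\ge0.
\]
\end{prop}
\begin{proof}
The integrand is bounded, and it is positive where $X=0$. Splitting the rest of $[0,T]$ into its components, we may assume that the flow is an excursion. We may also assume that there is a first time $s_1\in(0,T]$ with $\sin^2\theta_{s_1}=\eta$. Let $I_1$ and $I_2$ be the integrals over $[0,s_1]$ and $[s_1,T]$.

We begin with $I_1$. Put $R_s=\int_0^sY_r^{-2}\,dr$. Since $Y$ increases and $0\le X_s\le4\sqrt s$, we have $\cot^2\theta_s\le16s/Y_s^2\le16R_s$. Thus $\sin^2\theta_s\ge1/(1+16R_s)$, and in particular $1+16R_{s_1}\ge1/\eta$. By \eqref{eq:XY}, $d\log Y=2\sin^2\theta\,dR$. The function $j\mapsto j(j-\eta)$ is nonnegative and increasing for $j\ge\eta$. Substituting $m=1+16R$, we obtain
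\begin{equation}\label{eq:I1}
I_1\ge\frac18\int_1^{1/\eta}\frac1m\Big(\frac1m-\eta\Big)\,dm=\frac18\Big(1-\eta-\eta\log\frac1\eta\Big)>0.106,
\end{equation}
where the last step uses $\eta\le1/30$.

For $I_2$ we use logarithmic time. With $S=4/|\zeta|^2$, equation \eqref{eq:u} becomes
\[
\dot x=\sigma-x-S\xi,\qquad\dot v=(S-1)v.
\]
Moreover $d\log Y=S\,d\tau$ and $4\sin^2\theta=v^2S$. Let $U(v)=v^2/8-\eta\log v$. Expanding both sides shows that
\begin{equation}\label{eq:identity}
(\sin^2\theta-\eta)S=\frac{\dot v^2}{4}+\frac{d}{d\tau}U(v)+\sin^2\theta-\eta.
\end{equation}
Since $0\le\xi\le x$,
\[
4\sin^2\theta=4-S\xi^2\ge4-xS\xi=Q(x)+x\dot x.
\]
We also have $Q(x)\ge q^2=4\delta\ge4\eta$, because $x$ is real. Hence
\[
\sin^2\theta\ge\frac{4\eta}{Q(x)}\sin^2\theta\ge\eta+\eta\,\frac{x\dot x}{Q(x)}.
\]
Insert this into \eqref{eq:identity} and integrate. As $x$ stays in $[0,\sigma]$,
\[
I_2\ge\min U-U(v_{s_1})-\eta\int_0^\sigma\frac{x\,dx}{Q(x)}=\min U-U(v_{s_1})-2\eta K\arctan K.
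\]
On $[0,s_1]$ we have $d(Y^2)\ge4\eta\,ds$, so $v_{s_1}\ge2\sqrt\eta$. On the other hand, $1-\eta\ge\sigma^2/16$ gives
\[
v_{s_1}=\xi_{s_1}\tan\theta_{s_1}\le\sigma\sqrt{\frac{\eta}{1-\eta}}\le4\sqrt\eta.
\]
The function $U$ has its minimum at $2\sqrt\eta$ and increases after that point. Therefore $U(v_{s_1})-\min U\le(\frac32-\log2)\eta<\eta$.

Finally, $1+2K\arctan K\le\pi\max(1,K)$. This is clear for $K\le1$, and for $K\ge1$ it follows from $2K\arctan(1/K)\ge\pi/2>1$. Since $\max(1,K)\le1/\sqrt\delta$, we conclude that
\[
I_2\ge-\frac{\pi\eta}{\sqrt\delta}\ge-\frac\pi{30}>-0.105.
\]
Together with \eqref{eq:I1}, this proves the proposition.
\end{proof}

The step from a derivative bound to H\"older continuity is standard; compare \cite{JVL11} and \cite[Section 5.1]{SSV21}.

\begin{proof}[Proof of Theorem~\ref{holder}]
Let $\eta=\eta_\sigma$, and let $C$ denote constants depending only on $\sigma$ and $\epsilon$. By Lemma~\ref{equiv} and Proposition~\ref{integrated}, the integral in \eqref{eq:mod} is at least $\eta\log(Y_t/y)$. With \eqref{eq:Y}, this gives
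\[
|f_t'(\lambda_t+iy)|\le(Y_t/y)^{1-2\eta}\le Cy^{2\eta-1},\qquad\epsilon\le t\le1,\quad0<y\le1.
\]
Let $0<s\le1$. Integrating in $y$, we get $|f_t(\lambda_t+i\sqrt s)-\gamma(t)|\le Cs^\eta$. The point $z=\gamma^{(t)}(s)$ satisfies $|\re z|\le\CC_\sigma\im z$, and $2\sqrt s\sin\omega_\sigma\le\im z\le2\sqrt s$ by \eqref{eq:Y}. Its hyperbolic distance from $i\sqrt s$ is thus bounded in terms of $\sigma$. By \eqref{eq:concat} and Koebe's distortion theorem,
\[
|\gamma(t+s)-f_t(\lambda_t+i\sqrt s)|\le C\sqrt s\,|f_t'(\lambda_t+i\sqrt s)|\le Cs^\eta.
\]
Hence $|\gamma(t+s)-\gamma(t)|\le Cs^\eta$.

If $\delta\le1/9$, then $\min(\delta,\sqrt\delta/30)\ge\delta/10$. If $\delta\ge1/9$, then Corollary~\ref{cor} gives $\sin^2\omega_\sigma\ge\sin^2\delta\ge\delta/10$, because $\delta^{-1}\sin^2\delta$ increases on $(0,1]$ and $9\sin^2(1/9)>0.11$. If $\sigma\ge3.998$, then $\delta<1/900$, and so $\eta_\sigma\ge\delta$.

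It remains to recall why $\alpha_\sigma\le\delta$. This is the spiral example of \cite[Section 1.2]{SSV21}, which rests on \cite{KNK04,LMR10}. Let $\lambda_t=\sigma(1-\sqrt{1-t})$ on $[0,1]$, and let $(P_\tau)$ be the semigroup of the equation $\dot u=-Q(u)/u$ in $\UH$. For $t<1$, the point $f_t(\lambda_t+z)$ is the value at $s=1$ of the solution of $dZ=\sigma\,d\sqrt s-2\,ds/Z$ with $Z_{1-t}=z$. Hence $f_t(\lambda_t+z)=P_\tau(e^\tau z)$, where $1-t=e^{-2\tau}$. Letting $z=iy\to0$ and using the semigroup property, we see that $u(\tau)=\gamma(1-e^{-2\tau})$, $\tau>0$, is an orbit. Its limit $\gamma(1)\in\UH$ must be the fixed point $p$, and
\[
\frac d{d\tau}\log|u-p|=-\re\frac{u-\bar p}{u}\longrightarrow-2\delta.
\]
Thus $|\gamma(1)-\gamma(t)|=(1-t)^{\delta+o(1)}$ as $t\to1$, and $\alpha_\sigma\le\delta$.
\end{proof}

\subsection{Winding rates}
In \cite[Section 5.2]{SSV21} the cone estimate is used to bound the winding at the tip when $\sigma<4\sqrt2/\pi$. The same argument now gives a smaller constant, which is non-trivial for all $\sigma<2$.

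\begin{prop}
Let $\lambda\in\Lambda_\sigma$ with $\sigma<2$. For all $t,y>0$,
\[
|\arg f_t'(\lambda_t+iy)|\le\nu_\sigma\log\frac{\sqrt{y^2+4t}}{y},\qquad
\nu_\sigma=\begin{cases}\sin\dfrac{\pi\sigma}{\sqrt{16+\sigma^2}},&\sigma\le\sqrt2,\\[2ex]
\frac14\sigma\sqrt{8-\sigma^2},&\sigma\ge\sqrt2.\end{cases}
\]
\end{prop}
\begin{proof}
By Theorem~\ref{main}, $\omega_\sigma>\pi/4$ and $\sin2\omega_\sigma\le\nu_\sigma$. So $|\sin2\theta_s|\le\nu_\sigma$ by Lemma~\ref{equiv}. Take imaginary parts in \eqref{eq:der} and use \eqref{eq:Y}.
\end{proof}

\section{Additional remarks}
The exact value of $\CC_\sigma$ for $\sigma>\sqrt2$ remains open, and so does the existence of $\lim_{\sigma\to4}(4-\sigma)\CC_\sigma$. By Corollary~\ref{cor}, all limit points lie between $1.27$ and $1.56$. The proof of Proposition~\ref{lower} uses only the increments of $\beta$ from the start of an excursion. We expect that closing the gap requires the Lip-$\frac12$ condition on other intervals as well.

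We have not optimized the constants in Theorem~\ref{holder}. The estimate of $I_2$ in the proof of Proposition~\ref{integrated} is valid with $\eta=\delta$ for every $\sigma<4$, and shows that
\[
\int_0^T(\sin^2\theta_s-\delta)\,d\log Y_s\ge-\pi\sqrt\delta
\]
along any excursion, however long. So a single excursion obeys the bound predicted by Rohde and Viklund up to an additive constant. What is missing for the full conjecture is a proof that these constants do not accumulate when $X$ changes sign many times.

\end{document}
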